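\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\goto}[1]{\xrightarrow{#1}}
\newcommand{\nogo}[1]{\overset{#1}{\nrightarrow}}
\newcommand{\IO}{\mathbb{O}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RS}{\mathit{RS}}
\newcommand{\RT}{\mathit{RT}}
\newcommand{\FT}{\mathit{FT}}
\newcommand{\simp}{\trianglelefteq}

\title{\bf Expressively Complete Formats with Lookahead\\
for Decorated Trace Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rule formats with lookahead and negative premises are given for ready
simulation, ready trace, readiness, failure trace and failure semantics.
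They properly extend the precongruence formats of Bloom, Fokkink and van
Glabbeek, and they are expressively complete: operations on processes respect
one of these equivalences if and only if they can be specified, up to that
equivalence, in the corresponding format. The same holds for the preorders, on
domains that have choice and all deterministic processes. We also settle the
question of those authors on four proposed congruence formats with lookahead.
The format for failure traces and failures is correct for complete
specifications. The other three are incorrect, and one extra condition repairs
them.
\end{abstract}

\section{Introduction}

A \emph{transition system specification} (TSS) describes the operators of a
process language by rules for deriving transitions. A \emph{precongruence
format} for a behavioural preorder is a condition on these rules under which
all operators are monotone. For bisimilarity one can allow both negative
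premises and \emph{lookahead}, in which the result of one premise is tested by
another; this is the ntyft/ntyxt format \cite{GV92,Gr93,BG96,FG96}.

Coarser semantics need tighter conditions. {\sc Bloom, Fokkink \& van
Glabbeek} \cite{BFG} gave precongruence formats for the ready simulation, ready
trace, readiness, failure trace and failure preorders. These formats divide the
arguments of operators into \emph{liquid} and \emph{frozen} ones, and all of
them forbid lookahead. Two questions on lookahead were raised in \cite{BFG}.
The first concerns the partial trace preorder, for which {\sc Fokkink \& van
Glabbeek} \cite{FG17} later obtained a format with bounded lookahead. The
second \cite[Section~13]{BFG} asks whether four formats that allow lookahead on
frozen arguments are congruence formats for the five \emph{equivalences}. We
know of no earlier answer to it. Formats have also been derived by categorical
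means, by {\sc Klin \& Soboci\'nski} \cite{KS03} for traces, completed traces
and failures, and by {\sc Jourde et al.}~\cite{J26} for coalgebraic traces.
These use rules in the style of GSOS \cite{BIM95}, which have no lookahead.

In this paper an \emph{extended format} is proposed for each of the five
semantics. It has two new ingredients. First, lookahead is allowed on every
argument, provided the rule has a \emph{cover}: a subset of its premises that
tests only initial actions and already guarantees a transition with the same
label. Second, there are \emph{solid} arguments, on which a cover may look ahead
as well. An operator respects the equivalence in its solid arguments and the
preorder in all others. We obtain three results.
\begin{itemize}
\item The extended formats are sound (Theorem~\ref{thm:main}). This contains the
precongruence theorems of \cite{BFG} for the five preorders, including the case
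of incomplete TSSs.
\item They are expressively complete (Theorem~\ref{thm:complete}). No congruence
format for one of the five equivalences can specify more operations, up to that
equivalence. The formats of \cite{BFG} lack this property; they cannot express
a simple lossy channel.
\item The second question of \cite{BFG} is answered for all five equivalences,
for complete as well as for incomplete TSSs (Theorem~\ref{thm:question}).
\end{itemize}

The soundness proof rests on the decomposition of modal formulas, an idea of
{\sc Larsen \& Xinxin} \cite{LX91} that was developed in
\cite{BFG,FGW06,FG17}. In the latter papers a TSS is first transformed into a
set of derived rules. We leave the TSS as it is. In the manner of {\sc Tait}'s
computability predicates \cite{Ta67}, we define by induction on a closed term
which of its observations are decomposable, and then show that all of them are.
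Negative premises are handled by comparing each approximation of the
well-founded semantics with its limit, as {\sc Bol \& Groote} \cite{BG96} and
{\sc van Glabbeek} \cite{vG17} do for bisimilarity.

Sections~\ref{sec:lts} and~\ref{sec:sos} contain the preliminaries.
Section~\ref{sec:formats} defines the formats and states the theorems.
Soundness is proved in Sections~\ref{sec:dec} and~\ref{sec:crux}, and expressive
completeness in Section~\ref{sec:complete}. Sections~\ref{sec:counter}
and~\ref{sec:appl} give counterexamples and applications.
Section~\ref{sec:traces} treats partial traces and simulation, and
Section~\ref{sec:ext} lists what remains open.

\section{Preorders and equivalences on labelled transition systems}
\label{sec:lts}

Fix a nonempty set $A$ of actions. A \emph{labelled transition system} (LTS) is
a set $\IP$ of processes with relations $\goto{a}$ for $a\in A$. The
\emph{initials} of $p$ are the actions $a$ with $p\goto{a}p'$ for some $p'$.
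Until Section~\ref{sec:traces}, $N$ ranges over the \emph{ready semantics} $\RS$
(ready simulation), $\RT$ (ready traces) and $R$ (readiness), and the
\emph{failure semantics} $\FT$ (failure traces) and $F$ (failures).

\begin{definition}
For $a\in A$ there are a \emph{positive atom} $\widehat a$ and a \emph{negative
atom} $\widetilde a$. Inductively, a \emph{basic formula} is an atom or an
expression $a\varphi$ with $\varphi$ a formula, and a \emph{formula} is the
conjunction of a set of basic formulas. The empty conjunction is $\top$, and
nested conjunctions are flattened.

A formula is \emph{flat} if each conjunct is an atom or has the form $a\top$.
A \emph{decoration} is a flat formula if $N$ is a ready semantics, and a
conjunction of negative atoms if $N$ is a failure semantics. With $\delta$
ranging over decorations, the sets $\IO_N$ of \emph{$N$-formulas} are
\[
\begin{array}{ll}
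\IO_{\RS}: & \text{all formulas},\\
\IO_{\RT},\ \IO_{\FT}: & \varphi::=\delta\mid\delta\wedge a\varphi,\\
\IO_{R},\ \IO_{F}: & \varphi::=\delta\mid a\varphi.
\end{array}
\]
\end{definition}

In an LTS, $p\models\widehat a$ if $a$ is an initial of $p$, and
$p\models\widetilde a$ if it is not. Further, $p\models a\varphi$ if
$p\goto{a}p'\models\varphi$ for some $p'$, and conjunction has its usual
meaning. So $\widehat a$ and $a\top$ are synonyms here; they will differ in
approximations of an LTS.

We write $p\sqsubseteq_N q$ if $q$ satisfies all $N$-formulas that $p$
satisfies, and $=_N$ for the kernel of $\sqsubseteq_N$. These are the standard
preorders; see \cite{vG01} and \cite[Theorem~1]{BFG}. The finest is
$\sqsubseteq_{\RS}$ and the coarsest is $\sqsubseteq_F$. As $a\top$ and
$\widetilde a$ are $N$-formulas, related processes have the same initials.
The conjuncts of an $N$-formula are $N$-formulas, and $a\varphi\in\IO_N$ iff
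$\varphi\in\IO_N$.

\section{Structural operational semantics}\label{sec:sos}

Terms are built from a signature and a sufficiently large set of variables.
Closed terms are denoted by $p,q$.

\begin{definition}
An \emph{ntyft rule} has the form
\[
\frac{H}{f(x_1,\ldots,x_n)\goto{a}u},
\]
where $H$ is a set of \emph{positive premises} $t\goto{b}y$ and \emph{negative
premises} $t\nogo{b}$. Here $t$ and $u$ are terms, and the $x_i$ and the
right-hand sides $y$ are pairwise distinct variables. The rule has \emph{source}
$f(\vec x)$, \emph{label} $a$ and \emph{target} $u$. A \emph{TSS} is a signature
with a set of ntyft rules, taken up to renaming of variables.
\end{definition}

An \emph{ntyxt rule} has a variable $x$ as its source. As usual it abbreviates
the rules obtained by substituting $f(\vec x)$ for $x$, for each $f$ and fresh
$\vec x$. This does not change the closed instances.

A TSS is given the well-founded semantics \cite{GRS91}. We present it in the
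symmetric style of {\sc Fitting} \cite{Fi02}.

\begin{definition}
A \emph{valuation} $K$ assigns to each closed term $p$ a set $K(p)$ of atoms,
with positive part $K^+(p)$ and negative part $K^-(p)$. Valuations are ordered
by pointwise inclusion. We write $p\goto{a}_Kp'$ if this transition has a
well-founded derivation from closed instances of rules, in which a negative
premise $q\nogo{b}$ may be assumed iff $\widetilde b\in K(q)$. The relation
$\models_K$ interprets prefixes by $\goto{a}_K$ and atoms by membership of $K(p)$.
The valuations $K^*$ and $\Phi K$ are given by
\[
\begin{array}{ll@{\qquad}ll}
\widehat a\in K^*(p)&\text{iff }\widetilde a\notin K(p),&
\widehat a\in \Phi K(p)&\text{iff }p\models_K a\top,\\
\widetilde a\in K^*(p)&\text{iff }\widehat a\notin K(p),&
\widetilde a\in \Phi K(p)&\text{iff }p\not\models_{K^*} a\top.
\end{array}
\]
\end{definition}

The relations $\goto{a}_K$ and $\models_K$ grow with $K$. The operation $*$ is
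an order-reversing involution, $\Phi$ is monotone, and
$\Phi(K^*)=(\Phi K)^*$. Let $W$ be the least fixed point of $\Phi$. Then $W^*$
is a fixed point too, so $W\subseteq W^*$. Under both, $\widehat a$ and $a\top$
are synonyms. One may read $\models_W$ as ``certainly satisfies'' and
$\models_{W^*}$ as ``possibly satisfies''.

This agrees with the well-supported proofs used in \cite{BFG}. Let $\Gamma M$ be
the set of transitions derivable from a set $M$ of negative literals, and let
$\neg T$ consist of the literals $p\nogo{a}$ such that $T$ has no $a$-transition
of $p$. By \cite[Proposition~1]{vG17}, the negative literals with a
well-supported proof form the least fixed point $M$ of $\neg\Gamma\neg\Gamma$,
and the transitions with such a proof form $\Gamma M$. Now $(\Phi K)^+$ depends
only on $K^-$, $(\Phi K)^-$ depends only on $K^+$, and the composite of these
two maps is $\neg\Gamma\neg\Gamma$. Hence $W^-$ is $M$.

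\begin{definition}
A TSS is \emph{complete} if $W=W^*$. The relations $\sqsubseteq_N$ and $=_N$ on
closed terms are defined as in Section~\ref{sec:lts}, using $\models_W$. We write
$p\equiv_Nq$ if $p$ and $q$ satisfy the same $N$-formulas under $W$, and also
the same $N$-formulas under $W^*$.
\end{definition}

Completeness, $\sqsubseteq_N$ and $=_N$ are the notions of \cite{BFG}. A complete
TSS specifies an ordinary LTS, on which $\equiv_N$ equals $=_N$. A
\emph{positive} TSS, one without negative premises, is complete. A preorder is
a \emph{precongruence} if all function symbols are monotone for it, and a
\emph{congruence} if it is also symmetric.

\section{Precongruence formats}\label{sec:formats}

\begin{definition}
A \emph{classification} declares each argument of each function symbol to be
\emph{liquid}, \emph{frozen} or \emph{solid}. An occurrence of a variable in a
term is \emph{liquid} if all arguments on the path from the root to it are
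liquid, \emph{solid} if one of them is solid, and \emph{frozen} otherwise.
\end{definition}

The next two definitions also apply to a \emph{stub}, that is, a rule without a
target.

\begin{definition}
Consider a rule with source $f(\vec x)$. Its \emph{floating variables} are the
right-hand sides of positive premises and the $x_i$ with $i$ liquid. Its
\emph{frozen variables} are the $x_i$ with $i$ frozen. All other variables are
\emph{solid}.

A \emph{use} of a variable is an occurrence in the target or in the left-hand
side of a premise. It is \emph{propagated} if it lies in the target, or in a
positive premise whose right-hand side has a use. Otherwise it is \emph{polled}.

We say that $x$ \emph{feeds} $y$ if $x$ is used in the positive premise with
right-hand side $y$. The rule is \emph{bounded} if neither this relation nor its
converse has an infinite chain.
\end{definition}

Boundedness combines the well-foundedness of \cite{GV92} with the bounded
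lookahead of \cite{FG17}. For a finite rule it just says that feeding has no
cycles.

\begin{definition}\label{df:safe}
A rule is \emph{$\RS$-safe} if it is bounded and only solid variables have solid
uses. An $\RS$-safe rule is
\begin{itemize}
\item \emph{$\RT$-safe} if each floating variable has at most one propagated
use, and that use is liquid;
\item \emph{$R$-safe} if it is $\RT$-safe, and a floating variable with a
propagated use has no other use;
\item \emph{$\FT$-safe} if each floating variable has only liquid uses, at most
one of them outside the negative premises;
\item \emph{$F$-safe} if it is $\FT$-safe, and a floating variable with a use
outside the negative premises has no other use.
\end{itemize}
\end{definition}

An $F$-safe rule is safe for all five semantics. Safety is preserved when the
target and some premises are deleted, as this creates no new uses, propagated
uses or non-solid variables.

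A \emph{total interpretation} is an algebra for the signature, equipped with
relations $\goto{b}$ and predicates $\nogo{b}$, in which every element $s$
without a $b$-transition satisfies $s\nogo{b}$. An element with a $b$-transition
may satisfy it too.

\begin{definition}\label{df:cover}
Let $r$ be a rule of a TSS $P$, with premises $H$, source $f(\vec x)$ and label
$a$. A set $G\subseteq H$ is an \emph{$N$-cover} of $r$ if the following hold.
\begin{itemize}
\item[(C1)] In the stub with source $f(\vec x)$ and premises $G$, all uses of the
$x_i$ with $i$ liquid or frozen are polled. If $N$ is a failure semantics, no
$x_i$ with $i$ liquid is used in a negative premise of $G$.
\item[(C2)] If an assignment satisfies $G$ in a total interpretation, then some
assignment with the same values on $\vec x$ satisfies the premises of some rule
of $P$ with source $f(\vec x)$ and label $a$.
\end{itemize}
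The cover is \emph{strict} if $G$ is itself the set of premises of such a rule.
\end{definition}

For a strict cover (C2) is automatic, so the condition is purely syntactic. In
general (C2) is an entailment between premises of the rules for $f$, and does
not refer to the LTS that $P$ specifies.

\begin{definition}
A TSS is in \emph{extended $N$ format}, for a given classification, if each of
its rules is $N$-safe and has an $N$-cover.
\end{definition}

\begin{theorem}\label{thm:main}
Let $P$ be in extended $N$ format. Assume that $P$ is complete, or that each rule
has a strict $N$-cover. If $p_i\sqsubseteq_Nq_i$ for the liquid and frozen
arguments $i$ of $f$, and $p_i\equiv_Nq_i$ for the solid ones, then
$f(\vec p)\sqsubseteq_Nf(\vec q)$. Moreover, $\equiv_N$ is a congruence.

In particular, $\sqsubseteq_N$ is a precongruence if no argument is solid, and
$=_N$ is a congruence if $P$ is complete.
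\end{theorem}

In the precongruence formats of \cite{BFG} no argument is solid and no rule has
lookahead. Their ready simulation, ready trace and readiness formats require
$\RS$-, $\RT$- and $R$-safety. Their failure trace format, which serves for both
$\FT$ and $F$, requires $F$-safety and bans floating variables from negative
premises. In each case the premises of a rule form a strict cover of that rule.
So Theorem~\ref{thm:main} contains Theorems 4--7 of \cite{BFG}.

Theorem~\ref{thm:main} has a converse.

\begin{definition}
A \emph{process algebra} $\cA$ over a signature $\Sigma$ is an LTS $\IP$ with an
operation $f^\cA$ on $\IP$ for each $f\in\Sigma$. A complete TSS \emph{specifies
$\cA$ up to $=_N$} if its signature contains $\Sigma$ and, as constants, the
elements of $\IP$; these constants have exactly their transitions in $\IP$; and
each closed term over $\Sigma\cup\IP$ is $N$-equivalent to its value in $\cA$.

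We call $\cA$ \emph{rich} if any two processes with the same initials have a
common $\sqsubseteq_N$-upper bound in $\IP$, and every deterministic
$A$-labelled tree is $N$-equivalent to a process in $\IP$.
\end{definition}

The choice $p+q$ is such an upper bound. So for any infinite $\kappa\geq|A|$, an
algebra of all process graphs with at most $\kappa$ states is rich.

\begin{theorem}\label{thm:complete}
Let $\cA$ be a process algebra.
\begin{itemize}
\item[(a)] $=_N$ is a congruence on $\cA$ iff $\cA$ is specified up to $=_N$ by a
complete TSS in extended $N$ format. Strict covers suffice.
\item[(b)] If $\cA$ is rich, then $\sqsubseteq_N$ is a precongruence on $\cA$ iff
$\cA$ is specified up to $=_N$ by a complete TSS in extended $N$ format without
solid arguments.
\end{itemize}
\end{theorem}

We turn to the formats proposed in \cite[Section~13]{BFG}. They distinguish only
liquid and non-liquid arguments, and impose the following conditions on each
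floating variable.
\begin{itemize}
\item[(E1)] Its propagated uses are liquid, and it is not used in a positive
premise whose right-hand side is used in a premise.
\item[(E2)] It has at most one propagated use.
\item[(E3)] It does not have both a propagated and a polled use.
\item[(E4)] It has at most one polled use, which is liquid and lies in a
positive premise.
\end{itemize}
The \emph{ready simulation}, \emph{ready trace}, \emph{readiness} and
\emph{failure trace equivalence formats} require the first one, two, three and
four of these conditions, respectively.

\begin{theorem}\label{thm:question}\leavevmode
\begin{itemize}
\item[(a)] For a complete TSS in failure trace equivalence format, $=_{\FT}$ and
$=_F$ are congruences.
\item[(b)] There is a finite positive TSS in each of the other three equivalence
formats for which none of the five equivalences is a congruence.
\item[(c)] Add to those three formats the condition that polled uses of floating
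variables are liquid. Then for complete TSSs they are congruence formats for
$=_{\RS}$, $=_{\RT}$ and $=_R$, respectively.
\item[(d)] Without completeness, (a) and (c) fail for each $=_N$, but hold for
$\equiv_N$.
\end{itemize}
\end{theorem}

\begin{proof}
Declare all non-liquid arguments solid. By (E1), a variable fed by a floating
variable feeds nothing, so all rules are bounded. In (a) and (c) floating
variables have only liquid uses and all other variables are solid. Hence the
rules are $\RS$-safe. Adding (E2), (E3) and (E4) in turn gives $\RT$-, $R$- and
$F$-safety. The premises of each rule satisfy (C1), by (E1) and, for a failure
semantics, (E4). So they form a strict cover, and Theorem~\ref{thm:main} yields
all positive statements. The negative ones are Examples~\ref{ex:poll}
and~\ref{ex:incomplete} in Section~\ref{sec:counter}.
\end{proof}

\section{Decomposition of observations}\label{sec:dec}

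In this section and the next, $P$ is as in Theorem~\ref{thm:main}. Let $\approx$
be the least relation on closed terms that contains $\equiv_N$ and has
$f(\vec p)\approx f(\vec q)$ whenever $p_i\approx q_i$ for all $i$. It is
reflexive and symmetric.

We will transfer observations made under one valuation $K$ to another valuation
$L$. For now we assume that this can be done for atoms.

\begin{definition}\label{df:pair}
A pair $(K,L)$ of valuations is \emph{compositional} if $K\subseteq X\subseteq L$
for some $X\in\{W,W^*\}$, and the following holds for both signs $s$.
\begin{itemize}
\item[(M$^s$)] $K^s(f(\vec p))\subseteq L^s(f(\vec q))$ whenever
\begin{itemize}
\item $p_i\approx q_i$ for solid $i$,
\item $K(p_i)\subseteq L(q_i)$ for frozen $i$, and
\item for liquid $i$, $K(p_i)\subseteq L(q_i)$ in a ready semantics and
$K^s(p_i)\subseteq L^s(q_i)$ in a failure semantics.
\end{itemize}
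\end{itemize}
\end{definition}

Fix a compositional pair $(K,L)$. Let $\deg\varphi$ be $0$ if $\varphi$ is flat
and $1$ otherwise. The following sets of flat formulas are called \emph{kinds}:
$\{\top\}$; the set of decorations; the set of all flat formulas; and, in a
failure semantics only, $\{\top\}\cup\{a\top\mid a\in A\}$. Write
$\psi\simp\varphi$ if $\psi$ lies in every kind that contains $\varphi$. This
relation is a preorder, and it implies $\deg\psi\leq\deg\varphi$.

\begin{definition}\label{df:D}
By induction on the closed term $p$ we define the collection $D(p)$ of its
\emph{decomposable} formulas, together with the relations $p\preceq_eq$ for
$e\in\{0,1\}$.
\begin{itemize}
\item $\varphi\in D(f(\vec p))$ if $\varphi\in\IO_N$, $f(\vec p)\models_K\varphi$,
and for the liquid $i$ there are \emph{witnesses} $\psi_i\in D(p_i)$ with
$\psi_i\simp\varphi$, such that $f(\vec q)\models_L\varphi$ for all $\vec q$ with
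\begin{equation}\label{eq:star}
q_i\models_L\psi_i\ \ (i\text{ liquid}),\qquad
p_i\preceq_{\deg\varphi}q_i\ \ (i\text{ frozen}),\qquad
p_i\approx q_i\ \ (i\text{ solid}).
\end{equation}
\item $p\preceq_eq$ if $K(p)\subseteq L(q)$, and $q\models_L\varphi$ for all
$\varphi\in D(p)$ with $\deg\varphi\leq e$.
\end{itemize}
\end{definition}

Note that $p\preceq_1q$ implies $p\preceq_0q$.

\begin{lemma}\label{lem:rel}\leavevmode
\begin{itemize}
\item[(a)] If $p_i\approx q_i$ for solid $i$ and $p_i\preceq_eq_i$ for all other
$i$, then $f(\vec p)\preceq_ef(\vec q)$.
\item[(b)] If $p\approx q$ then $p\preceq_1q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inclusion of atoms follows from (M$^+$) and (M$^-$). If
$\varphi\in D(f(\vec p))$ has degree at most $e$, then so have its witnesses.
Hence \eqref{eq:star} holds, and $f(\vec q)\models_L\varphi$.

(b) We use induction on the definition of $\approx$. Let $p\equiv_Nq$, and take
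$X$ as in Definition~\ref{df:pair}. If $\varphi$ is an $N$-formula or an atom,
then
\[
p\models_K\varphi\ \Rightarrow\ p\models_X\varphi\ \Rightarrow\
q\models_X\varphi\ \Rightarrow\ q\models_L\varphi .
\]
For positive atoms this uses that $\widehat a$ and $a\top$ are synonyms under
$X$. So $p\preceq_1q$. The induction step is (a).
\end{proof}

\begin{lemma}\label{lem:term}
Let $t$ be a term, $\rho$ a closed substitution and $\varphi\in D(\rho(t))$. One
can choose for each liquid occurrence $o$ of a variable $x$ in $t$ a formula
$\psi_o\in D(\rho(x))$ with $\psi_o\simp\varphi$, such that
$\rho'(t)\models_L\varphi$ for every closed substitution $\rho'$ with
\begin{itemize}
\item $\rho'(x)\models_L\psi_o$ for each liquid occurrence $o$ of a variable $x$,
\item $\rho(x)\preceq_{\deg\varphi}\rho'(x)$ for each $x$ with a frozen
occurrence, and
\item $\rho(x)\approx\rho'(x)$ for each $x$ with a solid occurrence.
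\end{itemize}
\end{lemma}

\begin{proof}
By induction on $t$. If $t$ is a variable, take $\varphi$ itself. If
$t=f(t_1,\ldots,t_n)$, apply the induction hypothesis to $t_i$ and the witness
$\psi_i$ of $\varphi$, for each liquid $i$. Given $\rho'$, we verify
\eqref{eq:star}. For liquid $i$ we get $\rho'(t_i)\models_L\psi_i$, since
$\deg\psi_i\leq\deg\varphi$. For solid $i$ all occurrences within $t_i$ are solid
in $t$, so $\rho(t_i)\approx\rho'(t_i)$. For frozen $i$, the non-solid
occurrences within $t_i$ are frozen in $t$. Repeated use of
Lemma~\ref{lem:rel}(a) then gives $\rho(t_i)\preceq_{\deg\varphi}\rho'(t_i)$.
\end{proof}

Call a family $(\varphi_j)_{j\in J}$ of $N$-formulas \emph{compatible} if one of
the following holds:
\begin{itemize}
\item $N=\RS$;
\item $N\in\{\RT,\FT\}$, and $\varphi_j$ is a decoration for all but at most one
$j$;
\item $N\in\{R,F\}$, and either all $\varphi_j$ are decorations, or
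$\varphi_j=\top$ for all but at most one $j$.
\end{itemize}
The conjunction of a compatible family is an $N$-formula. Conversely, the
conjuncts of an $N$-formula form a compatible family.

\begin{lemma}\label{lem:conj}
The conjunction $\varphi$ of a compatible family $(\varphi_j)_{j\in J}$ in $D(p)$
belongs to $D(p)$. In particular $\top\in D(p)$.
\end{lemma}

\begin{proof}
By induction on $p=f(\vec p)$. Let $\psi_{ji}$ be the witnesses of $\varphi_j$.
Since $\{\top\}$ and the set of decorations are kinds, $(\psi_{ji})_{j\in J}$ is
compatible for each liquid $i$. So $\psi_i=\bigwedge_j\psi_{ji}$ is in $D(p_i)$.

If $\varphi$ lies in one of the first three kinds, then so do all $\varphi_j$,
hence all $\psi_{ji}$, hence $\psi_i$. If $\varphi=a\top$ in a failure semantics,
then by compatibility one $\varphi_j$ is $a\top$ and the others are $\top$, and
$\psi_i=\psi_{ji}$ for that $j$. Thus $\psi_i\simp\varphi$. Finally
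$\deg\varphi_j\leq\deg\varphi$, so \eqref{eq:star} for $\varphi$ implies
\eqref{eq:star} for each $\varphi_j$.
\end{proof}

\begin{lemma}\label{lem:atoms}\leavevmode
\begin{itemize}
\item[(a)] Every decoration that is a conjunction of atoms from $K(p)$ belongs to
$D(p)$.
\item[(b)] Let $N=\RS$ and $e\in\{0,1\}$, or let $N\in\{\RT,R\}$ and $e=0$. Then
there is a $\mu_e(p)\in D(p)$ of degree at most $e$ such that
$q\models_L\mu_e(p)$ implies $p\preceq_eq$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By induction on $p=f(\vec p)$. The formula $\top$ is covered by
Lemma~\ref{lem:conj}. Otherwise take as witness $\bigwedge K(p_i)$ in a ready
semantics and $\bigwedge K^-(p_i)$ in a failure semantics, and apply (M$^+$) and
(M$^-$).

(b) By (a), all atoms of $K(p)$ are in $D(p)$. So for each closed term $q$ with
$p\not\preceq_eq$ there is a formula in $D(p)$, of degree at most $e$, that fails
at $q$ under $L$. Choose one for each such $q$. They form a compatible family;
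let $\mu_e(p)$ be its conjunction.
\end{proof}

The conditions of the format enter only in the next lemma. Its proof passes
demands from the target of a rule back to the source, and then builds a new
instance of the rule in the opposite direction.

\begin{lemma}\label{lem:prefix}
If $p\goto{a}_Kp'$ and $\varphi\in D(p')$, then $a\varphi\in D(p)$.
\end{lemma}

\begin{proof}
We apply induction on the derivation of the transition, for all $\varphi$ at
once. Let its last step be the instance under $\rho$ of a rule $r$ with source
$f(\vec x)$ and target $u$, and put $p_i=\rho(x_i)$. Let $e=\deg(a\varphi)$, so
that $e=0$ iff $\varphi=\top$. If $e=1$, let $r'=r$. If $e=0$, let $r'$ be the
stub formed by a cover of $r$, a strict one if $P$ is incomplete. In both cases
$r'$ is $N$-safe. All terminology on variables and uses below refers to $r'$.

\emph{Step 1: the demands.} We define a formula $\chi_x\in D(\rho(x))$ for each
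floating variable $x$. To the target, if present, and to each premise we attach a
\emph{goal} $(t,\theta)$ with $\theta\in D(\rho(t))$:
\begin{itemize}
\item to the target the goal $(u,\varphi)$;
\item to $t\nogo{b}$ the goal $(t,\widetilde b)$, which qualifies by
Lemma~\ref{lem:atoms}(a);
\item to $t\goto{b}y$ the goal $(t,b\chi_y)$, which qualifies by the induction
hypothesis once $\chi_y\in D(\rho(y))$ has been defined.
\end{itemize}
A goal $(t,\theta)$ gives each use $o$ of a floating variable $x$ in $t$ a
\emph{demand} in $D(\rho(x))$. This is the formula $\psi_o$ of
Lemma~\ref{lem:term} if $o$ is liquid, and $\mu_{\deg\theta}(\rho(x))$ if $o$ is
frozen. By safety $o$ is not solid. Let $\chi_x$ be the conjunction of the demands
of all uses of $x$.

As $\chi_x$ depends only on the $\chi_y$ such that $x$ feeds $y$, and $r'$ is
bounded, this is a well-founded recursion. We check that each of its steps is
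legitimate. If $y$ has no use then $\chi_y=\top$. So the goal formula of a polled
use is $\widetilde b$ or $b\top$. A floating variable has a frozen use only if
$N=\RS$, or if $N\in\{\RT,R\}$ and the use is polled. Hence the required formulas
$\mu_{\deg\theta}(\rho(x))$ exist. In a ready semantics the demand of every polled
use is a decoration. In a failure semantics the demand of every use in a negative
premise is a decoration. By Definition~\ref{df:safe}, the demands of the uses of
$x$ therefore form a compatible family. So $\chi_x\in D(\rho(x))$ by
Lemma~\ref{lem:conj}.

\emph{Step 2: the witnesses.} For liquid $i$ we take $\chi_{x_i}$ as witness of
$a\varphi$. We need $\chi_{x_i}\simp a\varphi$. If $e=1$, then $a\varphi$ lies in
no kind. If $e=0$, then by (C1) all uses of $x_i$ are polled, so $\chi_{x_i}$ is
flat. This suffices in a ready semantics. In a failure semantics, (C1) and safety
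leave $x_i$ at most one use, which is liquid and has a goal formula $b\top$. So
$\chi_{x_i}$ is $\top$ or of the form $c\top$, as required.

\emph{Step 3: the new instance.} Let $\vec q$ satisfy \eqref{eq:star} for
$a\varphi$ and these witnesses. Put $\rho'(x_i)=q_i$, and $\rho'(z)=\rho(z)$ for
each $z$ that is neither a source variable nor a right-hand side in $r'$. The
right-hand sides are treated by means of the following claim.

\begin{quote}
Let $(t,\theta)$ be a goal. If $\rho'(x)$ is defined and
$\rho'(x)\models_L\chi_x$ for each floating $x$ in $t$, then
$\rho'(t)\models_L\theta$.
\end{quote}

To prove it we check the conditions of Lemma~\ref{lem:term} for each variable $x$
in $t$. If $x$ is floating, they follow from the demands. If $x$ is solid, then
$\rho(x)\approx\rho'(x)$, and so $\rho(x)\preceq_1\rho'(x)$ by
Lemma~\ref{lem:rel}(b). This gives all three conditions. If $x$ is frozen, then it
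has no solid use and $\rho(x)\preceq_e\rho'(x)$. Moreover $\deg\theta\leq e$,
because for $e=0$ the uses of $x$ are polled by (C1). This gives the first two
conditions, and proves the claim.

Now define $\rho'(y)$ for each premise $t\goto{b}y$, after the variables that feed
$y$. This recursion is well-founded by the other half of boundedness. The claim
gives $\rho'(t)\models_Lb\chi_y$, so we can choose $\rho'(y)$ with
$\rho'(t)\goto{b}_L\rho'(y)\models_L\chi_y$. Once $\rho'$ is total, the claim
also gives $\widetilde b\in L(\rho'(t))$ for each premise $t\nogo{b}$. So
$\rho'$ satisfies all premises of $r'$ under $L$.

If $e=1$, then $f(\vec q)\goto{a}_L\rho'(u)$, and $\rho'(u)\models_L\varphi$ by
the claim. If $e=0$ and the cover is strict, then $\rho'$ satisfies the premises
of a rule with source $f(\vec x)$ and label $a$, so $f(\vec q)\models_La\top$. In
the remaining case $P$ is complete, so $W=W^*\subseteq L$. The closed terms with
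the relations $\goto{b}_L$ and the negative atoms of $L$ then form a total
interpretation, and (C2) gives $f(\vec q)\models_La\top$.
\end{proof}

\begin{proposition}\label{pr:all}
For a compositional pair $(K,L)$, every $N$-formula $\varphi$ with
$p\models_K\varphi$ belongs to $D(p)$.
\end{proposition}

\begin{proof}
By induction on $\varphi$, for all $p$. Its conjuncts are in $D(p)$ by
Lemma~\ref{lem:atoms}(a), or by the induction hypothesis and
Lemma~\ref{lem:prefix}. Now apply Lemma~\ref{lem:conj}.
\end{proof}

\section{Crux}\label{sec:crux}

It remains to discharge the assumption on atoms. Proposition~\ref{pr:all} for one
approximation of $W$ supplies this assumption for the next.

\begin{lemma}\label{lem:stages}
The pairs $(W,W)$ and $(W^*,W^*)$ are compositional.
\end{lemma}

\begin{proof}
We start with two observations.

(A) \emph{$(K,L)$ satisfies {\rm(M$^-$)} iff $(L^*,K^*)$ satisfies {\rm(M$^+$)}.}
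Indeed, $K^-(p)\subseteq L^-(q)$ iff $(L^*)^+(q)\subseteq(K^*)^+(p)$, likewise
with the signs exchanged, and $\approx$ is symmetric. It follows that $(K,L)$ is
compositional iff $(L^*,K^*)$ is.

(B) \emph{If $(K,L)$ is compositional, $K\subseteq\Phi K$ and $\Phi L\subseteq L$,
then $(\Phi K,\Phi L)$ satisfies {\rm(M$^+$)}.}
Let $\vec p,\vec q$ meet the hypotheses of (M$^+$) for $(\Phi K,\Phi L)$, and let
$\widehat a\in\Phi K(f(\vec p))$. Then $f(\vec p)\models_Ka\top$, so
$a\top\in D(f(\vec p))$ by Proposition~\ref{pr:all}, where $D$ refers to $(K,L)$.
We verify \eqref{eq:star}. For solid $i$ it holds by hypothesis. For all other
$i$ we have $(\Phi K)^+(p_i)\subseteq(\Phi L)^+(q_i)$, which says that
$p_i\models_Kb\top$ implies $q_i\models_Lb\top$. This deals with liquid $i$ in a
failure semantics, where the witness is $\top$ or some $b\top$. For the remaining
$i$ we also have
\[
K(p_i)\subseteq\Phi K(p_i)\subseteq\Phi L(q_i)\subseteq L(q_i).
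\]
So each flat formula that $p_i$ satisfies under $K$ is satisfied by $q_i$ under
$L$. This gives $q_i\models_L\psi_i$ for liquid $i$, and $p_i\preceq_0q_i$ for
frozen $i$. Hence $f(\vec q)\models_La\top$, that is,
$\widehat a\in\Phi L(f(\vec q))$.

Now let $K_0$ be the empty valuation, $K_{\alpha+1}=\Phi K_\alpha$, and
$K_\lambda=\bigcup_{\alpha<\lambda}K_\alpha$ for limit ordinals $\lambda$. This
sequence increases and reaches $W$. We show by induction that each
$(K_\alpha,W)$ is compositional. For $\alpha=0$ this is trivial. At a limit, the
hypotheses of (M$^s$) for $(K_\lambda,W)$ imply those for each earlier
$(K_\alpha,W)$, and we take the union of the conclusions.

Suppose $(K_\alpha,W)$ is compositional. By (A), so is $(W^*,K_\alpha^*)$.
Observation (B) applies to both pairs, because $W$ and $W^*$ are fixed points,
$K_\alpha\subseteq K_{\alpha+1}$, and
$\Phi(K_\alpha^*)=K_{\alpha+1}^*\subseteq K_\alpha^*$. So $(K_{\alpha+1},W)$ and
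$(W^*,K_{\alpha+1}^*)$ satisfy (M$^+$). By (A), $(K_{\alpha+1},W)$ also satisfies
(M$^-$).

Thus $(W,W)$ is compositional, and by (A) so is $(W^*,W^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\in\{W,W^*\}$, and use the compositional pair $(X,X)$. Suppose that
$p_i\equiv_Nq_i$ for solid $i$, and that for all other $i$ each $N$-formula
satisfied by $p_i$ under $X$ is satisfied by $q_i$ under $X$. For the latter $i$,
the formulas $\widetilde a$ and $a\top$ show that $X(p_i)\subseteq X(q_i)$, so
$p_i\preceq_1q_i$. By Lemma~\ref{lem:rel}(a), $f(\vec p)\preceq_1f(\vec q)$. By
Proposition~\ref{pr:all}, each $N$-formula satisfied by $f(\vec p)$ under $X$ is
then satisfied by $f(\vec q)$ under $X$.

The case $X=W$ is the first statement of the theorem. Both cases together,
applied in both directions, show that $\equiv_N$ is a congruence.
\end{proof}

\section{Expressive completeness}\label{sec:complete}

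This section proves Theorem~\ref{thm:complete}. The two ``if'' statements follow
from Theorem~\ref{thm:main}, since $f(\vec p)=_Nf^\cA(\vec p)$ for all tuples
$\vec p$ from $\IP$. For the converses we use premises to test formulas, a device
familiar from \cite{GV92,BIM95}.

\subsection{The specifications}

For $p\in\IP$ choose a set $\Psi_p$ of $N$-formulas true of $p$ and without
positive atoms, that contains
\begin{itemize}
\item[(i)] $a\top$ for each initial $a$ of $p$, and $\widetilde a$ for each other
action $a$, and
\item[(ii)] for each $q\in\IP$ with $p\not\sqsubseteq_Nq$, a formula false of $q$.
\end{itemize}
Translate formulas into sets of premises by
\[
H(x,\widetilde a)=\{x\nogo{a}\},\qquad
H(x,a\varphi)=\{x\goto{a}y\}\cup H(y,\varphi),
\]
taking unions for conjunctions and a fresh variable $y$ each time. Let $H_p(x)$ be
the union of the $H(x,\varphi)$ for $\varphi\in\Psi_p$, and let $G_p(x)$ be the
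part that stems from (i). In any LTS, $H_p(x)$ can be satisfied with $x$ mapped
to a process $v$ iff $v$ satisfies all of $\Psi_p$. If $v=_Nq\in\IP$, this holds
iff $p\sqsubseteq_Nq$.

Both TSSs have the transitions of $\IP$ as axioms. For (a), all arguments are
solid. We fix an action $c$, add unary symbols $h_s$ for $s\in\IP$, and take the
rules
\[
\frac{H_s(x)}{h_s(x)\goto{c}s}
\qquad\qquad
\frac{\bigcup_i\bigl(H_{p_i}(x_i)\cup
\{h_s(x_i)\nogo{c}\ \mid s\in\IP,\ s\not\sqsubseteq_Np_i\}\bigr)}
{f(\vec x)\goto{a}p'}.
\]
For (b), all arguments are frozen, and we take the rules
\[
\frac{\bigcup_iH_{p_i}(x_i)}{f(\vec x)\goto{a}p'}.
\]
In both cases there is a rule for each $f\in\Sigma$, each tuple $\vec p$ from
$\IP$, and each transition $f^\cA(\vec p)\goto{a}p'$.

\subsection{Completeness and correctness}

Give the constants from $\IP$ weight $0$. Let $h_s$ add $1$ to the weight of its
argument, and let $f\in\Sigma$ add $2$ to the maximal weight of its arguments,
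which is $0$ if there are none. All targets lie in $\IP$. So in a rule instance
used in a derivation, all left-hand sides of premises weigh less than the source.
By induction on weight, each closed term $t$ has the same transitions under $W$
and $W^*$, and hence $W(t)=W^*(t)$, both being fixed points of $\Phi$. So the two
TSSs are complete.

Next we show by induction that each closed term over $\Sigma\cup\IP$ is
$N$-equivalent to its value. Let $t=f(t_1,\ldots,t_n)$ with $f\in\Sigma$, and let
$t_i=_Nq_i$, where $q_i$ is the value of $t_i$. In (b) the rules for a tuple
$\vec p$ apply to $t$ iff $p_i\sqsubseteq_Nq_i$ for all $i$. In (a) it is required
in addition that $s\sqsubseteq_Nq_i$ implies $s\sqsubseteq_Np_i$, so they apply
iff $p_i=_Nq_i$ for all $i$.

In both cases, by the assumption on $\cA$, the transitions of $t$ are the
combined transitions of a set of processes
$f^\cA(\vec p)\sqsubseteq_Nf^\cA(\vec q)$, and this set includes
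$f^\cA(\vec q)$. All its members have the same initials. So $t$ and
$f^\cA(\vec q)$ satisfy the same atoms and the same $N$-formulas $a\varphi$.
Hence $t=_Nf^\cA(\vec q)$.

\subsection{The format}

The rules are bounded, because formulas are well-founded trees. Each floating
variable is used only as an entire left-hand side, and its uses correspond to the
conjuncts of one $N$-formula. The negative uses correspond to atoms, and the
propagated ones to conjuncts $a\varphi$ with $\varphi\neq\top$. The grammar of
$\IO_N$ therefore gives $N$-safety. In (a), and for the axioms, the premises of
each rule form a strict cover, since (C1) is void. This proves (a).

In (b) we show that $G=\bigcup_iG_{p_i}(x_i)$ covers the rule displayed.
Condition (C1) is clear. For (C2), let an assignment $\sigma$ satisfy $G$ in a
total interpretation. For each $i$ build a deterministic tree $d_i$, with a map
$m$ from its nodes into the interpretation, as follows. The root is mapped to
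$\sigma(x_i)$. For each premise $x_i\goto{b}y$ in $G$ it has one $b$-child, mapped
to $\sigma(y)$. Any other node $v$ has a $b$-child iff $m(v)$ has a
$b$-transition, and this child is mapped to the target of one such transition.

The map $m$ preserves transitions. If $v$ has no $b$-child then $m(v)\nogo{b}$;
at the root this follows from $G$, and elsewhere from totality. By richness there
are $q_i\in\IP$ with $q_i=_Nd_i$. The set $H_{q_i}(x_i)$ can be satisfied at the
root of $d_i$. Composing with $m$, it can be satisfied in the interpretation with
$x_i$ mapped to $\sigma(x_i)$.

It remains to see that there is a rule for $\vec q$ with label $a$. The processes
$p_i$ and $q_i$ have the same initials, so they have a common upper bound. By
monotonicity $f^\cA(\vec p)$ and $f^\cA(\vec q)$ have one too, and hence have the
same initials. So $f^\cA(\vec q)$ has an $a$-transition. This proves (b).\qed

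\section{Counterexamples}\label{sec:counter}

Below, an expression such as $a(bc+bd)$ is a constant, with axioms that give it
the transitions of the tree it denotes. The constant $0$ has no transitions.

\subsection{Polling at a solid position}

\begin{example}\label{ex:poll}
Let the argument of $f$ be liquid and that of $h$ non-liquid, and take the rules
\[
\frac{x\goto{b}y\quad y\goto{c}z}{h(x)\goto{d}0}
\qquad\quad
\frac{x\goto{a}y}{f(x)\goto{a}f(y)}
\qquad\quad
\frac{h(x)\goto{d}y}{f(x)\goto{d}0}.
\]
They satisfy (E1)--(E3). In particular, the use of $x$ in the last rule is
polled, so it need not be liquid. Let $q=a(bc+bd)$ and $p=a(bc+bd)+abd$. Since
$bd\sqsubseteq_{\RS}bc+bd$, we have $p=_{\RS}q$. Now
$f(p)\goto{a}f(bd)\nogo{d}$, whereas the only $a$-successor $f(bc+bd)$ of $f(q)$
can perform $d$. So $a\widetilde d$ separates $f(p)$ from $f(q)$, and
$f(p)\neq_Ff(q)$. This proves Theorem~\ref{thm:question}(b).
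\end{example}

The rule for $h$ is, up to its label, the one by which \cite{BFG} shows that
lookahead can destroy monotonicity. It has no cover unless the argument of $h$ is
solid. In that case the last rule has a solid use of a floating variable. So
neither the covers nor the restriction on solid uses can be omitted from
Theorem~\ref{thm:main}.

\subsection{Incomplete specifications}

\begin{example}\label{ex:incomplete}
Take the rule for $h$ above, constants $p,q,w$, and the rules
\[
p\goto{b}0\qquad p\goto{b}w\qquad q\goto{b}0\qquad
\frac{w\nogo{c}}{w\goto{c}0}\qquad
\frac{h(x)\nogo{d}}{g(x)\goto{d}0}.
\]
With no argument liquid, (E1)--(E4) hold. The transition $w\goto{c}0$ is possible
but not certain. Under $W$ every formula satisfied by $w$ is satisfied by $0$, so
$p=_{\RS}q$. Yet $g(q)\models_Wd\top$, while $g(p)\not\models_Wd\top$ because
$h(p)\goto{d}0$ is possible. So no $=_N$ is a congruence. This completes the proof
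of Theorem~\ref{thm:question}(d).
\end{example}

\subsection{Unbounded lookahead}

\begin{example}\label{ex:unbounded}
With the argument of $h$ frozen, the rules
\[
h(x)\goto{b}0\qquad\qquad
\frac{x\goto{a}y_1\quad y_1\goto{a}y_2\quad y_2\goto{a}y_3\quad\cdots}
{h(x)\goto{b}b}
\]
meet all conditions of the extended formats except boundedness. The familiar
processes $p=\sum_{n\geq1}a^n$ and $q=p+a^\omega$ are ready trace equivalent. But
$bb$ is a trace of $h(q)$ and not of $h(p)$.
\end{example}

\subsection{Failures versus failure traces}

In \cite{BFG} these two semantics share a format. With covers they have to be
separated.

\begin{example}
Let the arguments of $f$ and $g$ be liquid, and let $v$ range over $A$. The rules
\[
\frac{x\goto{v}y}{f(x)\goto{v}f(y)}\qquad\quad
\frac{x\goto{c}y\quad x\nogo{b}}{f(x)\goto{c}g(y)}\qquad\quad
\frac{x\goto{d}y}{g(x)\goto{a}0}
\]
are in extended $\FT$ format; the second has the strict cover $\{x\goto{c}y\}$. So
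$\sqsubseteq_{\FT}$ is a precongruence. However, the second rule is not $F$-safe.
We have $a(b+c)+acd=_Fa(b+cd)+ac$, and applying $f$ produces the trace $aca$ from
the first process only.
\end{example}

\section{Applications}\label{sec:appl}

\subsection{A lossy channel}

The operator $k$ relays the actions of its argument, but after each delivery it
may drop one action. For $a,b\in A$ its rules are
\[
\frac{x\goto{a}y}{k(x)\goto{a}k(y)}\qquad\qquad
\frac{x\goto{a}y\quad y\goto{b}z}{k(x)\goto{a}k(z)}.
\]
With a liquid argument both rules are $F$-safe, and $\{x\goto{a}y\}$ is a strict
cover of both.

\begin{corollary}
If $k$ is added to a TSS in the precongruence format of \cite{BFG} for $N$, then
$\sqsubseteq_N$ is a precongruence for the resulting TSS.
\end{corollary}

Even the most liberal of those formats, the ready simulation format, cannot
express $k$, whatever auxiliary operators are used. For that format it is shown
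in \cite[Section~8]{BFG} that $t(p)\models\varphi$ iff $p$ satisfies one of a
collection of formulas $\psi(x)$, determined by the term $t(x)$ and by $\varphi$.
By their recursive definition these have at most the modal depth of $\varphi$,
where $\widetilde a$ has depth $1$. The processes $abc$ and $abd$ satisfy the same
formulas of depth at most $2$. Hence $ac$ is a trace of both or neither of
$t(abc)$ and $t(abd)$. But it is a trace of $k(abc)$ and not of $k(abd)$.

\subsection{Eager steps}

The operator $m$ follows each action at once by a step labelled $\tau$, if there
is one:
\[
\frac{x\goto{a}y\quad y\goto{\tau}z}{m(x)\goto{a}m(z)}\qquad\qquad
\frac{x\goto{a}y\quad y\nogo{\tau}}{m(x)\goto{a}m(y)}.
\]
With a liquid argument the rules are $\FT$-safe, hence also $\RT$- and $\RS$-safe.
The set $\{x\goto{a}y\}$ is a cover of both that is not strict; (C2) holds by a
case distinction on whether $y$ has a $\tau$-transition.

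\begin{corollary}
Let $N\in\{\RS,\RT,\FT\}$. If $m$ is added to a TSS in the precongruence format of
\cite{BFG} for $N$, and the result is complete, then $\sqsubseteq_N$ is a
precongruence for it.
\end{corollary}

\section{Partial traces and simulation}\label{sec:traces}

Let $\IO_T$ be given by $\varphi::=\top\mid a\varphi$, and let $\IO_S$ consist of
all formulas without atoms. These characterize the partial trace and simulation
preorders. Call a rule \emph{$T$-safe} if it is $F$-safe and only solid variables
occur in its negative premises. Define \emph{$S$-safe} in the same way from
$\RS$-safe. As refusals are not observed, no covers are needed.

\begin{theorem}
Let $N\in\{T,S\}$. If all rules of a TSS are $N$-safe, then the conclusions of
Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
Change the definitions of Section~\ref{sec:dec} as follows. Condition (M$^s$)
becomes: $p\approx q$ implies $K^s(p)\subseteq L^s(q)$. The inclusion
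$K(p)\subseteq L(q)$ is dropped from the definition of $\preceq_e$. All formulas
have degree $1$, the only decoration is $\top$, and the only kind is $\{\top\}$.
Compatibility is defined for $T$ as for $F$, and for $S$ as for $\RS$.

Lemmas~\ref{lem:rel}--\ref{lem:conj} keep their proofs, with the parts on atoms
deleted. Of Lemma~\ref{lem:atoms} only $\mu_1$ is needed, for $S$, and its
construction now uses Lemma~\ref{lem:conj} alone. In Lemma~\ref{lem:prefix} always
$e=1$ and $r'=r$. A negative premise $t\nogo{b}$ gets no goal. Its variables are
solid, so $\rho(t)\approx\rho'(t)$, and $\widetilde b\in L(\rho'(t))$ by (M$^-$).
This gives Proposition~\ref{pr:all}.

In Lemma~\ref{lem:stages}, observation (B) now requires that $p\approx q$ and
$p\models_Ka\top$ imply $q\models_La\top$. This follows from
Proposition~\ref{pr:all} and Lemma~\ref{lem:rel}(b). The rest of
Section~\ref{sec:crux} is unchanged, except that the inclusion
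$X(p_i)\subseteq X(q_i)$ is no longer needed.
\end{proof}

We claim no novelty here for positive TSSs without solid arguments; see
\cite{FG17} for partial traces and \cite{GV92,BFG} for simulation.

\section{Possible extensions}\label{sec:ext}

Theorem~\ref{thm:complete} concerns the operations that can be specified, and its
proof uses infinite TSSs. A given set of rules for a compositional operator may
still lie outside the format. An instance, taken from \cite{BFG}, is sequencing.
It preserves failure traces, but its usual rule for starting the second argument
tests the liquid first argument negatively, and has no $\FT$-cover. It would be
useful to relax (C1) so as to admit such tests for deadlock, and to characterize
the operations that have finite specifications in the extended formats.

Example~\ref{ex:unbounded} shows that infinite forward chains of premises must be
excluded for the four decorated trace semantics. We have not determined whether
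infinite backward chains can be admitted, as they can for bisimilarity
\cite{FG96}. This restriction plays no part in Theorem~\ref{thm:question}, and by
Theorem~\ref{thm:complete} it costs no expressive power.

\end{document}
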